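\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{.05in}}{\hspace*{\fill}$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1}\hspace{.05in}}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\ex}{{\rm Ex}\,}
\newcommand{\apex}{{\rm apex}}

\title{Random digraphs with excluded subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every strongly connected digraph $H$ with at least two vertices, the number of digraphs on $\{1,\ldots,n\}$ with no subdivision of $H$ is asymptotic to $c\,\gamma^n\,n!\,2^{\binom n2}$, where $c$ and $\gamma$ are positive constants. The same law holds for every hereditary class which is determined by its strong components and excludes some subdivision. This includes the digraphs with no butterfly minor $H$, those of bounded DAG-width, and those with no even cycle.

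The Erd\H{o}s-P\'osa property fails for subdivisions of most digraphs $H$. We show that it holds for typical host digraphs, and find the bound to within an additive constant. Outside an exponentially small proportion of the digraphs with no $k+1$ disjoint subdivisions of $H$, the least number of vertices meeting all such subdivisions is $\tau(H)k+O(1)$, where $\tau(H)$ is the feedback vertex number of $H$. For directed cycles it is exactly $k$. This answers a question of Kurauskas and McDiarmid.
\end{abstract}

\noindent keywords: random digraph, subdivision, butterfly minor, Erd\H{o}s-P\'osa property, blocker, growth constant

\section{Introduction}\label{sec.intro}

A {\em feedback set} in a digraph $G$ is a set of vertices which meets every directed cycle, and $\tau(G)$ denotes the least size of such a set. In 1996 Reed, Robertson, Seymour and Thomas~\cite{rrst} proved the directed form of the Erd\H{o}s-P\'osa theorem~\cite{ep}: if $G$ has no $k+1$ disjoint cycles, then $\tau(G)$ is bounded in terms of $k$. For undirected graphs the best bound has order $k\ln k$, but Kurauskas and McDiarmid~\cite{km1} showed that $k$ vertices almost always suffice. They asked what happens for digraphs.

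Our digraphs have no loops or parallel arcs, and may have cycles of length two. Paths and cycles are directed, and `disjoint' means vertex-disjoint. Classes are closed under isomorphism, and $\ca_n$ is the set of members of $\ca$ on $[n]=\{1,\ldots,n\}$. The class $\apex^k\ca$ consists of the digraphs which can be put into $\ca$ by deleting at most $k$ vertices. Write
\[ N_n=n!\,2^{\binom n2}. \]
Robinson~\cite{rob} and Stanley~\cite{sta} showed that the class $\cd$ of acyclic digraphs satisfies
\begin{equation}\label{eqn.dag}
 |\cd_n|\sim c\,\xi^{-n}N_n,\qquad\mbox{where } c>0 \mbox{ and } \xi=1.488\ldots
\end{equation}
Here is the answer to the question above.

\begin{theorem}\label{thm.cycles}
Fix $k\ge1$. The number of digraphs on $[n]$ with no $k+1$ disjoint cycles is
\[ (1+e^{-\Omega(n)})\,|(\apex^k\cd)_n|\ \sim\ \frac{\xi^k}{k!\,2^{\binom{k+1}2}}\;2^{kn}\,|\cd_n|. \]
\end{theorem}

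The wider aim of~\cite{km1} was to understand random graphs from minor-closed classes, and we shall treat arbitrary strongly connected excluded digraphs. The first task is to find a replacement for~(\ref{eqn.dag}).

Let $\vec K_h$ be the complete digraph on $h$ vertices. Call a class {\em thin} if it contains $\cd$, it is closed under deleting vertices, and for some $h$ none of its members contains a subdivision of $\vec K_h$. Every proper class which contains $\cd$ and is closed under topological minors, or under butterfly minors, is thin. Call a class {\em decomposable} if a digraph belongs to it exactly when all its strong components do. Our main theorem says that all classes with these two properties are counted by a formula of the same shape.

\begin{theorem}\label{thm.main}
For each thin decomposable class $\ca$ there are constants $c,\gamma>0$ and $0<\theta<1$ such that
\[ |\ca_n|=(1+O(\theta^n))\;c\,\gamma^n\,n!\,2^{\binom n2}. \]
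Moreover, the proportion of digraphs in $\ca_n$ with a strong component of at least $y$ vertices is $O(n\theta^y)$, uniformly in $y$.
\end{theorem}

So a typical member has strong components of size $O(\ln n)$, although the class may contain arbitrarily large strongly connected digraphs. The theorem applies to each of the following classes, and also to the oriented graphs in each of them:
\begin{itemize}
\item the digraphs with no subdivision of $H$, or with no butterfly minor $H$, where $H$ is any strongly connected digraph with at least two vertices;
\item the digraphs whose DAG-width~\cite{dagw}, directed path-width or longest cycle length is at most a given bound;
\item the digraphs with no even cycle.
\end{itemize}
For the last of these, note that every subdivision of $\vec K_3$ has an even cycle, since its arcs can be partitioned both into two cycles and into three.

Without decomposability the exponential rate still exists. Say that a class $\ca$ of digraphs has {\em growth constant} $\gamma$ if $(|\ca_n|/N_n)^{1/n}\to\gamma$. The next theorem settles, for classes containing $\cd$, the directed counterpart of a problem of Bernardi, Noy and Welsh~\cite{bnw}.

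\begin{theorem}\label{thm.growth}
Every thin class has a growth constant $\gamma$, and $\frac12\le\gamma<\infty$.
\end{theorem}

We return to packing and covering. Let $\cb$ be a non-empty set of strongly connected digraphs, each with at least two vertices. An {\em obstruction} in $G$ is a subdigraph which is a subdivision of a member of $\cb$, and a {\em blocker} is a set of vertices which meets every obstruction. Let $\ex\cb$ be the class of digraphs with no obstruction, and let $\ex(k+1)\cb$ be the class of those with no $k+1$ disjoint obstructions. Both classes are thin, and the first is decomposable. Put $\tau(\cb)=\min\{\tau(H):H\in\cb\}$.

In general the members of $\ex(k+1)\cb$ need not have small blockers. Amiri, Kawarabayashi, Kreutzer and Wollan~\cite{akkw} showed that a strongly connected digraph has the Erd\H{o}s-P\'osa property only if it is a minor of a cylindrical grid. For typical digraphs there is no such restriction.

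\begin{theorem}\label{thm.blocker}
For each set $\cb$ as above there is a constant $K$ with the following property. For every fixed $k\ge1$, in all but a proportion $e^{-\Omega(n)}$ of the digraphs in $(\ex(k+1)\cb)_n$, the least size of a blocker differs from $\tau(\cb)\,k$ by at most $K$.
\end{theorem}

For example, a typical digraph with no $k+1$ disjoint subdivisions of $\vec K_h$ has a least blocker of size $(h-1)k+O_h(1)$. If $\tau(\cb)\ge2$ and $k$ is large, the theorem shows that blockers of size $k$ are exponentially rare. In the remaining case they are the rule.

\begin{theorem}\label{thm.exact}
Let $\cb$ be finite with $\tau(\cb)=1$, and let $\gamma$ be the growth constant of $\ca=\ex\cb$. Then for each fixed $k\ge1$
\[ |(\ex(k+1)\cb)_n|=(1+e^{-\Omega(n)})\,|(\apex^k\ca)_n|\ \sim\ \frac{2^{kn}}{k!\,2^{\binom{k+1}2}\gamma^k}\;|\ca_n|. \]
\end{theorem}

Theorem~\ref{thm.cycles} is the case in which $\cb$ consists of the cycle of length two. Butterfly minors are covered as well. The minimal digraphs with a given strongly connected butterfly minor are subdivisions of finitely many strongly connected digraphs, and we may take these to form $\cb$.

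The closest earlier work is as follows. Robinson~\cite{rob} expressed the generating function of a decomposable class in terms of its strongly connected members; see also de Panafieu and Dovgal~\cite{pd}. We use his identity. The difficulty is that for the classes above we have no count or description of the strongly connected members. K\"uhn, Osthus, Townsend and Zhao~\cite{kotz} studied typical digraphs with one forbidden tournament or cycle. They showed, for example, that almost all oriented graphs with no cycle of a given length are within $o(n^2)$ arcs of being acyclic. For undirected graphs, Kurauskas and McDiarmid~\cite{km2} proved the analogue of Theorem~\ref{thm.exact} for addable minor-closed classes which omit a fan. Kurauskas~\cite{kur} treated some classes containing all fans, where about $2k$ vertices are needed.

Section~\ref{sec.cuts} shows that nearly every member of a thin class has polynomially many directed cuts of bounded order. Theorem~\ref{thm.growth} is deduced in Section~\ref{sec.growth}. In Section~\ref{sec.gf} we obtain weak bounds from generating functions, and in Section~\ref{sec.main} we use the large number of cuts to turn these into exponential bounds, which gives Theorem~\ref{thm.main}. Sections~\ref{sec.blocker} and~\ref{sec.exact} deal with blockers. No structure theorem for digraphs is needed, and neither is the theorem of~\cite{rrst}.

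\section{Small cuts}\label{sec.cuts}

The {\em weight} of a set of digraphs on a given $n$-set is its size divided by $N_n$. For a class $\ca$ we write $a_n$ for the weight of $\ca_n$, with $a_0=1$. Let $e(X,Y)$ be the number of arcs from $X$ to $Y$. Given a linear order on the vertices, $X<Y$ means that all of $X$ precedes all of $Y$. We often use Hoeffding's bound
\begin{equation}\label{eqn.hoef}
 \pr({\rm Bin}(m,1/2)<m/3)\le e^{-m/18}.
\end{equation}

Fix $h\ge2$. The first lemma is proved by splitting repeatedly along sparse cuts, a device used for feedback arc sets by Fox, Keevash and Sudakov~\cite{fks}.

\begin{lemma}\label{lem.order}
An $n$-vertex digraph with no subdivision of $\vec K_h$ has a vertex order with at most $29h^2n^{5/3}$ backward arcs.
\end{lemma}
\begin{proof}
Let $\beta=n^{-1/3}$, and let $W$ be a set of at least $28h^2/\beta^2$ vertices. We claim that $W$ has a partition into non-empty sets $X,Y$ with $e(Y,X)\le\beta|X||Y|$.

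Suppose not, and let $D\subseteq W$ satisfy $|D|\le7h^2/\beta\le\beta|W|/4$. If $X\subseteq W\setminus D$ and $0<|X|\le|W|/2$, then more than $\beta|W|/2$ vertices of $W\setminus X$ have an in-neighbour in $X$, and more than $\beta|W|/4$ of these are outside $D$. Hence each vertex of $W\setminus D$ reaches more than $|W|/2$ vertices by paths in $W\setminus D$ of length at most $3/\beta$. The same holds with directions reversed. So any vertex of $W\setminus D$ reaches any other by such a path of length at most $6/\beta$. We may now choose $h$ branch vertices and join the ordered pairs in turn, letting $D$ consist of the other vertices used so far. This builds a subdivision of $\vec K_h$, and the claim follows.

Start with the whole vertex set. Split each part with at least $28h^2/\beta^2$ vertices as in the claim, placing $X$ before $Y$, until no such part remains. At most $\beta n^2/2$ arcs go backward between parts, and at most $28h^2n/\beta^2$ arcs lie inside parts.
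\end{proof}

Let $r\ge1$. Call a vertex order {\em $r$-graded} if $e(X,Y)\ge|X||Y|/3$ whenever $X<Y$ and $|X|,|Y|\ge r$. A digraph is {\em $r$-graded} if it has such an order. This property passes to induced subdigraphs.

\begin{lemma}\label{lem.graded}
For $n$ sufficiently large and all $r\ge n^{9/10}$, the digraphs on $[n]$ which have no subdivision of $\vec K_h$ and are not $r$-graded have weight at most $e^{-r^2/20}$.
\end{lemma}
\begin{proof}
There are $n!$ choices for an order as in Lemma~\ref{lem.order}, and $e^{O(n^{5/3}\ln n)}$ choices for the backward arcs. By~(\ref{eqn.hoef}), the order fails to be $r$-graded for a proportion at most $3^ne^{-r^2/18}$ of the $2^{\binom n2}$ sets of forward arcs.
\end{proof}

\begin{lemma}\label{lem.embed}
In an $r$-graded order, let $X_1,\ldots,X_q$ be sets of at least $2q3^qr$ vertices each, not necessarily disjoint. Then there are distinct vertices $x_i\in X_i$ such that $x_ix_j$ is an arc whenever $X_i<X_j$.
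\end{lemma}
\begin{proof}
Index the sets so that $X_i<X_j$ implies $i<j$. Choose $x_1,x_2,\ldots$ in turn from candidate sets $X_i'$, which initially equal $X_i$. After choosing $x_i$, keep in $X_j'$ only the out-neighbours of $x_i$, for each $j$ with $X_i<X_j$. While $|X_j'|\ge r$, fewer than $r$ choices of $x_i$ keep less than a third of $X_j'$. So while $|X_i'|\ge2qr$, there is an unused choice which keeps at least a third of every candidate set. All candidate sets therefore retain at least $2qr$ vertices.
\end{proof}

A {\em cut} of $G$ is a partition $(L,S,R)$ of its vertices, with empty parts allowed, such that no arc goes from $R$ to $L$. Its {\em sides} are $L$ and $R$, and its {\em order} is $|S|$. A {\em split} is a cut of order 0 with both sides non-empty.

\begin{lemma}\label{lem.cut}
There is a constant $C=C(h)$ such that the following holds. If $G$ is an $r$-graded digraph on $n$ vertices with no subdivision of $\vec K_h$, and $p\in\{0,\ldots,n\}$, then $G$ has a cut $(L,S,R)$ of order at most $18h^2$ with $\bigl||L|-p\bigr|\le Cr$.
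\end{lemma}
\begin{proof}
Let $g=h(h-1)$, $q=h+2g$ and $\ell=\lceil12q3^qr\rceil$. If $p+3\ell>n$, take $L=V(G)$. Otherwise divide an $r$-graded order into
\[ V^-<I^-<I^0<I^+<V^+, \]
where $|V^-|=p$ and the three middle sets have $\ell$ vertices each. Let $X$ be the set of vertices of $V^-$ with at least $\ell/3$ out-neighbours in $I^-$. Let $Y$ be the set of vertices of $V^+$ with at least $\ell/3$ in-neighbours in $I^+$. Then $|V^-\setminus X|<r$ and $|V^+\setminus Y|<r$.

Suppose that there are $18g$ disjoint paths from $Y$ to $X$. Some $g$ of them together use at most $\ell/6$ vertices of $I^-\cup I^0\cup I^+$. Index these paths by the arcs $a$ of $\vec K_h$, with $P_a$ running from $y_a$ to $x_a$. Apply Lemma~\ref{lem.embed} to vertices outside these paths. We find distinct vertices $b_1,\ldots,b_h\in I^0$, out-neighbours $x_a'\in I^-$ of the $x_a$, and in-neighbours $y_a'\in I^+$ of the $y_a$, such that all the arcs $x_a'b_i$ and $b_iy_a'$ are present. The paths $b_i\,y_a'\,P_a\,x_a'\,b_j$, for $a=ij$, form a subdivision of $\vec K_h$. This is a contradiction.

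By Menger's theorem, some set $S$ of fewer than $18g$ vertices meets every path from $Y$ to $X$. Let $R$ be the set of vertices reachable from $Y\setminus S$ in $G-S$, and let $L$ be the rest of $G-S$. Since $X\setminus S\subseteq L$ and $Y\setminus S\subseteq R$, this cut is as required.
\end{proof}

We shall count digraphs by cutting them into two or three pieces. A {\em layering} of $G$ is a partition $(U_1,\ldots,U_t;S)$ of its vertices with no arc from $U_j$ to $U_i$ for $i<j$. The arcs from $U_i$ to $U_j$ with $i<j$ are its {\em cross arcs}.

\begin{lemma}\label{lem.count}
Let $t\le3$, let $n=n_1+\cdots+n_t+s$, and let $\cg^1,\ldots,\cg^t$ be classes with weights $g^1_m,\ldots,g^t_m$. The digraphs on $[n]$ which have a layering with $|S|=s$, $|U_i|=n_i$ and $G[U_i\cup S]\in\cg^i$ for all $i$ have weight at most
\[ n^{3s}\,2^{s^2}\prod_i g^i_{n_i+s}. \]
If the cross arcs are also required to satisfy a condition which holds for a proportion at most $\pi$ of their possible choices, the bound may be multiplied by $\pi$.
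\end{lemma}
\begin{proof}
Choose the partition in $n!/(s!\prod n_i!)$ ways, then the digraphs $G[U_i\cup S]$, and then the cross arcs. Now use $(n_i+s)!\le n^sn_i!$ and
\[ \sum_i\binom{n_i+s}2+\sum_{i<j}n_in_j=\binom n2+(t-1)\binom s2. \]
\end{proof}

\section{Growth constants: proof of Theorem~\ref{thm.growth}}\label{sec.growth}

We first bound $a_n$ by a separator recursion, as Dvo\v{r}\'ak and Norine~\cite{dn} did for undirected graphs. We then show that one unusually small term would force a long run of small terms, which the recursion does not allow.
\medskip

\begin{proofof}{Theorem~\ref{thm.growth}}
Let $\ca$ be thin, with no subdivision of $\vec K_h$, and put $w=18h^2$. Counting acyclic digraphs with a Hamilton path gives $a_n\ge2^{-n}$. Apply Lemmas~\ref{lem.graded}, \ref{lem.cut} and~\ref{lem.count} with $r=n^{9/10}$ and $p=\lfloor n/2\rfloor$. For some constant $C$ and all large $n$ we obtain
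\[ a_n\le e^{-n^{9/5}/20}+n^C\max a_ia_j, \]
where the maximum is over $n/5\le i,j\le4n/5$ with $n\le i+j\le n+w$.

For $\beta\ge\frac14$ put $F(n)=\beta^nn^{-C-1}/\max(1,\beta)^w$. There is an $n_0$, independent of $\beta$, such that for $n\ge n_0$ both $e^{-n^{9/5}/20}$ and $n^CF(i)F(j)$ are at most $F(n)/2$. Hence, if $M\ge n_0$ and $a_n\le F(n)$ throughout $[M,5M]$, then by induction $a_n\le F(n)$ for all $n\ge M$. Taking $\beta$ large shows that $\gamma=\limsup a_n^{1/n}$ is finite. Taking $\beta$ just below $\gamma$ shows that, for each $\eta>0$ and all large $M$,
\begin{equation}\label{eqn.window}
 a_n>\gamma^ne^{-\eta n}\quad\mbox{for some } n\in[M,5M].
\end{equation}

Call an $m$-vertex digraph {\em divisible} if it has a cut of order at most $w$ with both sides of size at least $m/4$. Apply Lemmas~\ref{lem.graded} and~\ref{lem.cut} with $r$ a small constant multiple of $m$. They show that for some $c>0$ and all large $m$, the non-divisible members of $\ca_m$ have weight at most $e^{-cm^2}$.

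Suppose that for some $\alpha>0$ there are arbitrarily large $M$ with $a_M\le\gamma^Me^{-\alpha M}$. Fix $\delta>0$ with $25\delta^2<\alpha/20$. Take such an $M$, let $2M\le n\le10M$, and put $p=M-\lceil2\delta\sqrt n\rceil$. Given $G\in\ca_n$, we maintain a layering $(U,W,U';S)$ with
\[ |U|\le p\le|U|+|W|+|S|, \]
starting from $W=[n]$. While $|W|>\delta\sqrt n$ and $G[W]$ is divisible, say by the cut $(L,S',R)$, pass to $(U\cup L,R,U';S\cup S')$ if $|U|+|L|\le p$, and to $(U,L,R\cup U';S\cup S')$ otherwise. The process stops with $s=|S|=O(\ln n)$. There are two cases.

In the first case $m=|W|>\delta\sqrt n$ and $G[W]$ is not divisible. Then $G[W\cup S]$ lies in a class of weight at most $4^{s(m+s)}e^{-cm^2}$. We have $a_i\le\gamma^ie^{o(n)}$ uniformly for $i\le n$. So by Lemma~\ref{lem.count}, summed over the sizes of the parts, these digraphs $G$ have weight at most $\gamma^ne^{-c\delta^2n/2}$ when $M$ is large.

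In the second case $|W|\le\delta\sqrt n$. Then $|U|+|W|+|S|\le M$ and $|U|\ge M-5\delta\sqrt n$. Moving $W$ and some vertices of $U'$ into $S$ gives a cut $(U,S^*,R)$ with $|U|+|S^*|=M$ and $|S^*|\le5\delta\sqrt n$. By Lemma~\ref{lem.count} these digraphs have weight at most
\[ e^{o(n)}\,2^{25\delta^2n}\,a_M\,\gamma^{n-M}\le\gamma^ne^{-\alpha n/20+o(n)}. \]

Together the two bounds contradict~(\ref{eqn.window}) for the interval $[2M,10M]$. Thus $a_n^{1/n}\to\gamma$.
\end{proofof}

\section{Generating functions}\label{sec.gf}

In this section and the next, $\ca$ is thin and decomposable, with growth constant $\gamma$, and $\rho=1/\gamma$. Let $t_n$ be the weight of the strongly connected members of $\ca_n$, and put
\[ A(z)=\sum_{n\ge0}a_nz^n,\qquad T(z)=\sum_{n\ge1}t_nz^n. \]
The identity in the first lemma is Robinson's~\cite{rob}.

\begin{lemma}\label{lem.rob}
We have $A(z)(1-T(z)+E(z))=1$ for a power series $E$ with radius of convergence at least $2\rho$. Also $T(\rho)<\infty$.
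\end{lemma}
\begin{proof}
Let $\phi_j$ be the weight of the disjoint unions on $[j]$ of strongly connected members of $\ca$, where a union of $i$ members is counted with sign $(-1)^i$. Consider a digraph in $\ca_n$ with some of its source components marked. It consists of such a union, an arbitrary member of $\ca$ on the other vertices, and arbitrary arcs from the first to the second. Every non-empty digraph has a source component, so inclusion-exclusion gives $\sum_j\phi_ja_{n-j}=0$ for $n\ge1$.

Write $\sum\phi_jz^j=1-T(z)+E(z)$. Then $E$ counts unions of at least two members, so its $n$th coefficient has absolute value at most
\[ \sum_{0<j<n}a_ja_{n-j}2^{-j(n-j)}\le(\gamma/2)^ne^{o(n)}. \]
Finally, for $0<x<\rho$ the identity gives $T(x)<1+E(x)$, which is bounded.
\end{proof}

\begin{lemma}\label{lem.pivot}
As $x\uparrow\rho$ we have $A(x)=O(1/(\rho-x))$, and hence $a_n\rho^n=O(n)$. If $A(x)\to\infty$, then $A(xe^{i\varphi})=o(A(x))$ for each fixed $0<\varphi<2\pi$.
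\end{lemma}
\begin{proof}
Call a vertex $v$ a {\em pivot} if it is on no cycle, and every other vertex either reaches $v$ or is reached from $v$. The pivots are linearly ordered by reachability. A {\em spindle} is a member of $\ca$ with at least two pivots, of which the first reaches every vertex and the last is reached from every vertex. Let $q_n$ be the weight of the spindles on $n+1$ vertices with exactly two pivots, and let $Q(z)=\sum q_nz^n$. Note that $q_1=\frac12$.

Let $v$ be a pivot of $G$, and let $V_1$ and $V_2$ be the sets of other vertices which reach $v$ and are reached from $v$. Then $G$ is obtained by gluing $G[V_1\cup\{v\}]$ to $G[\{v\}\cup V_2]$ and adding arcs from $V_1$ to $V_2$. These arcs may be arbitrary: whatever they are, the strong components and pivots of $G$ are those of the two pieces. Weights multiply under this gluing, since
\[ \frac{(n_1+n_2+1)!}{n_1!\,n_2!}\cdot\frac{N_{n_1+1}}{n_1+1}\cdot\frac{N_{n_2+1}}{n_2+1}\cdot2^{n_1n_2}=N_{n_1+n_2+1}. \]
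Cutting at every pivot therefore gives
\begin{equation}\label{eqn.renewal}
 A(z)=A_0(z)+\frac{P(z)}{1-Q(z)}.
\end{equation}
Here $A_0$ counts the members with no pivot, and $P$, which accounts for the two end pieces, counts those with exactly one. In particular $Q(x)<1$ for $x<\rho$, so
\begin{equation}\label{eqn.Q}
 1-Q(x)\ge Q(\rho)-Q(x)\ge(\rho-x)/2.
\end{equation}

For $\rho/2\le x<\rho$, choose $G$ at random by giving each member of $\ca_n$ probability $x^n/(N_nA(x))$, for every $n$. Let $\sigma$ be the number of source components of $G$ plus the number of sink components. Digraphs with one marked source component are counted by $T(z)A(z)$, and likewise for sinks. Thus ${\mathbb E}\,\sigma=2T(x)\le2T(\rho)$.

Add new vertices $u$ and $v$, and include each arc from $u$ to $G$, from $G$ to $v$, and from $u$ to $v$, independently with probability $\frac12$. With probability at least $2^{-\sigma-1}$ the result is a spindle with first pivot $u$ and last pivot $v$. Any other pivot of this spindle is a pivot of $G$. Since $G$ can be recovered from the spindle,
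\[ xA(x)\,{\mathbb E}\,[2^{-\sigma-1}]\le\frac{Q(x)}{1-Q(x)},\qquad
   xA(x)\,{\mathbb E}\,[2^{-\sigma-1}{\bf 1}_{G\ \rm has\ no\ pivot}]\le Q(x)\le1. \]

By Jensen's inequality, the first bound gives $A(x)(1-Q(x))=O(1)$. With~(\ref{eqn.Q}) this yields $A(x)=O(1/(\rho-x))$, and taking $x=\rho(1-1/n)$ gives $a_n\rho^n=O(n)$. It also shows that $P(x)=O(1)$.

By Markov's inequality, the second bound gives
\[ \frac{A_0(x)}{A(x)}\le\frac{2T(\rho)}{y}+\frac{2^{y+1}}{xA(x)}\qquad\mbox{for all } y>0. \]
So if $A(x)\to\infty$ then $A_0(x)=o(A(x))$. For $z=xe^{i\varphi}$, the real part of $1-Q(z)$ is at least $q_1x(1-\cos\varphi)$. Hence~(\ref{eqn.renewal}) gives $|A(z)|\le A_0(x)+O(1)=o(A(x))$.
\end{proof}

\section{Proof of the main theorem, Theorem~\ref{thm.main}}\label{sec.main}

We must show that $T$ converges beyond $\rho$. This plays the part of the mass gap in the renewal theory of self-avoiding walks~\cite{cc}. The pieces of a strongly connected digraph need not be strongly connected, so we work with a larger family which is preserved by cutting. We also cannot afford the factor $n^{3s}$ in Lemma~\ref{lem.count}, which pays for locating the set $S$ in each piece. To avoid it, we keep in each piece a few vertices from the other side of the cut. In the piece these vertices have small out-degree or in-degree, and $S$ lies among their neighbours.

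Let $\ca$ have no subdivision of $\vec K_h$, and put $w=18h^2$. Let $X^+(G)$ be the set of vertices of $G$ with out-degree at most $2w$, and let $X^-(G)$ be the set of those with in-degree at most $2w$. Put
\[ \omega^\pm(G)=(1+|X^\pm(G)|)^w,\qquad\omega(G)=\omega^+(G)\,\omega^-(G). \]
A cut $(L,S,R)$ is {\em clean} if $L\cap X^+(G)=R\cap X^-(G)=\emptyset$. A digraph is {\em unsplittable} if it has no clean split. Define
\[ u_n=\frac1{N_n}\sum_{G\in\ca_n\ \rm unsplittable}\omega(G). \]
A strongly connected digraph has no split at all, so $t_n\le u_n$.

If a cut is not clean, then some vertex on one side meets at most $2w$ cross arcs. So by Lemmas~\ref{lem.count} and~\ref{lem.pivot}, the members of $\ca_n$ having a cut of order at most $w$ which is not clean, and whose sides both have at least $y$ vertices, have weight at most
\begin{equation}\label{eqn.unclean}
 n^{O(1)}\,2^{-y}\,\gamma^n.
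\end{equation}

\begin{lemma}\label{lem.weak}
$\sum_{n\le M}u_n\rho^n\le(\ln M)^{O(1)}$ as $M\to\infty$.
\end{lemma}
\begin{proof}
Let $y=\lceil\ln^2n\rceil$. Since $\omega(G)\le(n+1)^{2w}$, we may discard any subsets of $\ca_n$ whose weight divided by $\gamma^n$ tends to zero faster than every power of $n$.

To construct a member of $\ca_n$ with $|X^+|\ge y$, choose $y$ vertices of $X^+$, their out-neighbours, a member of $\ca$ on the other vertices, and the arcs from it to the chosen vertices. So these digraphs have weight at most $a_{n-y}\,n^{2wy}\,2^{-\binom y2}$, and we discard them. Similarly discard those with $|X^-|\ge y$. By~(\ref{eqn.unclean}) we may also discard the unsplittable digraphs having a split with both sides of size at least $y$.

Each remaining digraph has $\omega(G)\le y^{2w}$. List its strong components in topological order, and take the first one by which at least $y$ vertices have appeared. Fewer than $y$ vertices come before this component, and fewer than $y$ come after it. By Lemma~\ref{lem.count}, the remaining digraphs contribute at most
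\[ y^{2w}\sum_{i,j<y}(a_i\rho^i)\,(t_{n-i-j}\,\rho^{n-i-j})\,(a_j\rho^j) \]
to $u_n\rho^n$. Sum over $n\le M$, using $T(\rho)<\infty$ and $a_i\rho^i=O(i+1)$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem.key}
There is a constant $C$ such that, for all large $n$,
\[ u_n\le Cn^{-1/10}\sum u_iu_j+2^{-n/5}\gamma^n, \]
where the sum is over $i,j<n$ with $n\le i+j\le n+3w$.
\end{lemma}
\begin{proof}
Call a cut $(L,S,R)$ {\em tight} if each vertex of $S$ has an in-neighbour in $R$ and an out-neighbour in $L$. Any cut can be made tight by moving vertices of $S$ to the sides one at a time. Call a cut {\em good} if it is tight and clean, has order at most $w$, and has both sides of size at least $n/4$.

Suppose that $G\in\ca_n$ is $n^{9/10}$-graded. Apply Lemma~\ref{lem.cut} to values of $p$ in $[n/3,2n/3]$ spaced a large constant times $n^{9/10}$ apart, and make the resulting cuts tight. This gives $\Omega(n^{1/10})$ distinct cuts, each of which is good if it is clean. By Lemma~\ref{lem.graded} and~(\ref{eqn.unclean}), every unsplittable $G\in\ca_n$ therefore has $\Omega(n^{1/10})$ good cuts, apart from digraphs contributing at most $2^{-n/5}\gamma^n$ to $u_n$. It remains to show that
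\begin{equation}\label{eqn.pairs}
 \sum\omega(G)=O\Bigl(N_n\sum u_iu_j\Bigr),
\end{equation}
where the left sum is over pairs consisting of an unsplittable $G\in\ca_n$ and a good cut $(L,S,R)$ of $G$.

Take such a pair. For each vertex of $S$ select its least-labelled in-neighbour in $R$, and let $P$ be the set of selected vertices. Define $Q\subseteq L$ in the same way using out-neighbours. Put
\[ G_1=G[L\cup S\cup P],\qquad G_2=G[R\cup S\cup Q]. \]
All out-neighbours in $G_1$ of a vertex of $P$ lie in $S\cup P$. So
\begin{equation}\label{eqn.pointer}
 P\subseteq X^+(G_1),\ \mbox{ and every vertex of $S$ has an in-neighbour in $P$.}
\end{equation}
As the cut is clean, $X^-(G)\subseteq X^-(G_1)$ and $X^+(G)\subseteq X^+(G_2)$. Hence
\begin{equation}\label{eqn.omega}
 \omega(G)\le\omega^-(G_1)\,\omega^+(G_2).
\end{equation}

We check that $G_1$ is unsplittable. Suppose that it has a clean split $(L_1,\emptyset,R_1)$. By~(\ref{eqn.pointer}), $P\subseteq R_1$ and then $S\subseteq R_1$, so $L_1\subseteq L$. Thus $(L_1,\emptyset,[n]\setminus L_1)$ is a split of $G$. It is clean, because $L_1$ avoids $X^+(G)$ and $X^-(G)\subseteq X^-(G_1)\subseteq L_1$. This is a contradiction. By symmetry $G_2$ is unsplittable too.

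Now fix the sizes $n_1,s,n_2,p,q$ of $L,S,R,P,Q$, and put $i=n_1+s+p$ and $j=n_2+s+q$. The pair $(i,j)$ is in the stated range, and arises from boundedly many choices of the sizes. Fix also the sets $L,S,R$, for which there are $n!/(n_1!\,s!\,n_2!)$ choices. Form $G_1^*$ from $G_1$ by renaming the vertices of $P$, in increasing order, with a fixed list $P^*$ of new labels. Form $G_2^*$ from $G_2$ by renaming $Q$ similarly.

The digraph $G_2^*$ contains $G[R\cup S]$, which determines $P$. Likewise $G_1^*$ determines $Q$. So the pair $(G_1^*,G_2^*)$ determines $G_1$ and $G_2$, and only the arcs from $L\setminus Q$ to $R\setminus P$ remain. There are at most $2^{(n_1-q)(n_2-p)}$ choices for them.

In any digraph $F$, at most $4^{w^2}\omega^+(F)$ pairs $(P,S)$ with $|P|\le w$ satisfy~(\ref{eqn.pointer}) with $F$ in place of $G_1$. There are $i!/(n_1!\,s!\,p!)$ ways to partition an $i$-set into parts of sizes $n_1,s,p$, and they are all equivalent under relabelling. Double counting therefore gives
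\[ \sum_{G_1^*}\omega^-(G_1^*)\le\frac{n_1!\,s!\,p!}{i!}\;4^{w^2}N_iu_i=O\bigl(n_1!\,2^{\binom i2}u_i\bigr). \]
Similarly $\sum\omega^+(G_2^*)=O\bigl(n_2!\,2^{\binom j2}u_j\bigr)$. Finally, counting pairs of vertices,
\[ \binom i2+\binom j2+(n_1-q)(n_2-p)=\binom n2+\binom{s+p+q}2=\binom n2+O(1). \]
Multiplying these estimates and using~(\ref{eqn.omega}) gives~(\ref{eqn.pairs}).
\end{proof}

\begin{proofof}{Theorem~\ref{thm.main}}
Write $U_M(x)=\sum_{n\le M}u_nx^n$. Note that $1.1<2^{1/5}$. By Lemma~\ref{lem.key} there is a constant $C'$ such that, for all large $M_0$, all $M>M_0$ and all $x\in[\rho,1.1\rho]$,
\[ U_M(x)\le U_{M_0}(x)+C'M_0^{-1/10}\,U_{M-1}(x)^2+1. \]
By Lemma~\ref{lem.weak} we can choose $M_0$ so that $B=U_{M_0}(\rho)+3$ satisfies $C'M_0^{-1/10}B^2\le1$. Then choose $x\in(\rho,1.1\rho]$ with $U_{M_0}(x)\le U_{M_0}(\rho)+1$. By induction $U_M(x)\le B$ for every $M$. Since $t_n\le u_n$, it follows that $T(x)<\infty$.

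By Lemma~\ref{lem.rob}, $A$ is meromorphic in the disc $|z|<x$. By Pringsheim's theorem $\rho$ is a singularity of $A$, so it is a pole. Lemma~\ref{lem.pivot} shows that this pole is simple, and that there is no other pole on the circle $|z|=\rho$. Subtracting the principal part and applying Cauchy's estimate gives $a_n=(1+O(\theta^n))\,c\gamma^n$ for some $c>0$ and $\theta<1$. We may take $\theta\ge\rho/x$.

Every strong component is the middle part of a layering with $S=\emptyset$. So by Lemma~\ref{lem.count}, the members of $\ca_n$ with a strong component of at least $y$ vertices have weight at most
\[ \sum_{j\ge y}\sum_ia_i\,t_j\,a_{n-i-j}=O(n\theta^y\gamma^n). \]
\end{proofof}

\section{Typical blockers: proof of Theorem~\ref{thm.blocker}}\label{sec.blocker}

Let $\ca=\ex\cb$ have growth constant $\gamma$. Put $f=\tau(\cb)$, fix $H\in\cb$ with $\tau(H)=f$, and let $h$ be its number of vertices. The class $\ex(k+1)\cb$ has no subdivision of $\vec K_{(k+1)h}$, so Lemma~\ref{lem.cut} supplies cuts of order at most $w_k=18(k+1)^2h^2$. By Theorem~\ref{thm.growth} the class has a growth constant $\gamma_k$. Fix $k\ge1$, and put
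\[ j=(k+1)f-1. \]
Call a set of digraphs on $[n]$ {\em negligible} if its weight is at most $\gamma_k^ne^{-\Omega(n)}$.

If a class $\cg$ has growth constant $\beta$, then $\apex^s\cg$ has growth constant $2^s\beta$, since $s$ new vertices can be joined to the others in $4^{sn+O(1)}$ ways. A feedback set has at least $f$ vertices in each obstruction, so $\ex(k+1)\cb$ contains $\apex^j\cd$. It also contains $\apex^1(\ex k\cb)$. Therefore
\begin{equation}\label{eqn.lower}
 \gamma_k\ge2^{j-1}\qquad\mbox{and}\qquad\gamma_k\ge2\gamma_{k-1}\ge2^k\gamma.
\end{equation}

Fix an integer $d>80\log_2(2\gamma)$, and put $t=18d$. These numbers do not depend on $k$. Call $G\in(\ex(k+1)\cb)_n$ {\em ordinary} if it is $n^{9/10}$-graded, and $S$ is a blocker for every cut $(L,S,R)$ of order at most $w_k+w_t$ with both sides of size at least $n/4$.

\begin{lemma}\label{lem.ordinary}
The members of $(\ex(k+1)\cb)_n$ which are not ordinary form a negligible set.
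\end{lemma}
\begin{proof}
Lemma~\ref{lem.graded} deals with the first condition. If the second fails for $(L,S,R)$, then one side contains an obstruction, as obstructions are strongly connected. So $G[R\cup S]$ or $G[L\cup S]$ lies in $\ex k\cb$. By Lemma~\ref{lem.count} and~(\ref{eqn.lower}), such digraphs have weight at most $\gamma_k^n\,2^{-n/4+o(n)}$.
\end{proof}

By Lemma~\ref{lem.cut}, each ordinary digraph has a blocker of size at most $w_k$. It is therefore produced by the following construction.
\begin{description}
\item{(i)} Choose a set $S\subseteq[n]$ of size $s\le w_k$, and a digraph on $S$.
\item{(ii)} Choose an $n^{9/10}$-graded digraph $J\in\ca$ on the other $m=n-s$ vertices.
\item{(iii)} Choose the arcs between $S$ and $J$, so that the result $G$ lies in $\ex(k+1)\cb$.
\end{description}

For each $J$ fix an $n^{9/10}$-graded order. Let $\ell=\lceil n^{19/20}\rceil$, and divide the order into consecutive {\em intervals} of $3\ell$ vertices, leaving fewer than $3\ell$ vertices over. Divide each interval $I$ into thirds $I^-<I^0<I^+$. A vertex $z\in S$ {\em covers} $I$ if it has at least $\ell/3$ out-neighbours in $J$ before $I^0$, and at least $\ell/3$ in-neighbours in $J$ after $I^0$. It is {\em full} on $I$ if it has at least $\ell/3$ out-neighbours in $I^-$ and at least $\ell/3$ in-neighbours in $I^+$.

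\begin{lemma}\label{lem.hub}
Let $n$ be large, and allow any arcs between $S$ and $J$. Let $I$ be an interval, let $Z\subseteq S$ and let $W\subseteq[n]\setminus Z$. Suppose either that every vertex of $Z$ covers $I$ and $W=\emptyset$, or that every vertex of $Z$ is full on $I$ and $|W\cap I|\le\ell/6$. Then $G-W$ has $\lfloor|Z|/f\rfloor$ disjoint subdivisions of $H$.
\end{lemma}
\begin{proof}
Let $H'$ consist of $\lfloor|Z|/f\rfloor$ disjoint copies of $H$, and identify a least feedback set $F$ of $H'$ with a subset of $Z$. We specify some sets in $J-W$, each of size $\Omega(\ell)$. To the vertices of $H'-F$, in topological order, assign successive parts of $I^0\setminus W$. To each arc of $H'$ with tail $z\in F$, assign the out-neighbours of $z$ before $I^0$. To each arc with head $z\in F$, assign the in-neighbours of $z$ after $I^0$.

Choose a vertex from each set by Lemma~\ref{lem.embed}. Each arc of $H'$ is then represented by a path of length 1, 2 or 3, according as it has 0, 1 or 2 ends in $F$. These paths are internally disjoint.
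\end{proof}

In particular, in our construction each interval is covered by at most $j$ vertices. For an integer $b\ge1$, call an interval {\em $b$-rich} if more than $j-b$ vertices of $S$ are full on it.

\begin{lemma}\label{lem.entropy}
Suppose that $J$ is restricted to a class whose weight is at most $\lambda$ for each relevant $m$. Then the constructed digraphs have weight at most $\lambda\,2^{jn+o(n)}$. For fixed $b$, those constructed with at most half of the intervals $b$-rich have weight at most $\lambda\,2^{(j-b/80)n+o(n)}$.
\end{lemma}
\begin{proof}
Fix $S$ and $J$. The intervals which a vertex $z\in S$ fails to cover form an initial run, where it lacks out-neighbours, and a final run, where it lacks in-neighbours. The runs may overlap. Specify these runs, and the intervals on which $z$ is full, for every $z$. There are $2^{o(n)}$ ways to do this.

The vertex $z$ has fewer than $3\ell$ out-neighbours in its initial run, and fewer than $3\ell$ in-neighbours in its final run. These arcs, and those between $z$ and the left-over vertices, can be chosen in $2^{o(n)}$ ways. The number of choices for the other arcs between $z$ and an interval $I$ is at most $2^{3\ell}$ if $z$ does not cover $I$, and at most $4^{3\ell}$ if $z$ is full on $I$. In the remaining case, by~(\ref{eqn.hoef}), it is at most
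\[ 4^{3\ell}\cdot2e^{-\ell/18}\le2^{3\ell(1+39/40)}. \]

So if $y$ vertices cover $I$ and $y'$ are full on it, the arcs between $S$ and $I$ contribute a factor at most $2^{3\ell(s+39y/40+y'/40)}$. Here $y'\le y\le j$. The factor is thus at most $2^{3\ell(s+j)}$, and at most $2^{3\ell(s+j-b/40)}$ if $I$ is not $b$-rich. Multiply over the intervals. Steps (i) and (ii) give $O(n^sN_m\lambda)=O(2^{-sm}N_n\lambda)$ choices, and the lemma follows.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.blocker}}
If $s<j-1-\log_2\gamma$, then $(\apex^s\ca)_n$ is negligible by~(\ref{eqn.lower}). This gives the lower bound on the size of a blocker.

By the choice of $d$ we have $2^{j-d/80}\gamma<2^{j-1}\le\gamma_k$. So by Lemmas~\ref{lem.ordinary} and~\ref{lem.entropy}, outside a negligible set, $G$ is ordinary and has a construction with a $d$-rich interval $I$. Let $Z$ be the set of vertices which are full on $I$. Then
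\[ (k+1)f-d\le|Z|\le j. \]

We claim that $G-Z\in\ex(t+1)\cb$. Otherwise, from $18d$ disjoint obstructions in $G-Z$ we can select $d$ whose union $W$ has at most $\ell/6$ vertices in $I$. Lemma~\ref{lem.hub} gives at least $k+1-d$ disjoint obstructions in $G-W$. That makes $k+1$ in all, a contradiction.

Since $G-Z$ is $n^{9/10}$-graded, it has a cut $(L,S',R)$ of order at most $w_t$ with both sides of size at least $n/4$. Then $(L,S'\cup Z,R)$ is a cut of $G$ of order at most $w_t+w_k$. As $G$ is ordinary, $S'\cup Z$ is a blocker. Its size is at most $j+w_t=fk+f-1+w_t$, and $w_t$ does not depend on $k$.
\end{proofof}

\section{Blockers of size $k$: proof of Theorem~\ref{thm.exact}}\label{sec.exact}

We keep the notation of the last section, now with $\cb$ finite, $f=1$ and $j=k$. A {\em shortcut} of a path is an arc from one of its vertices to a later, non-consecutive one.

\begin{lemma}\label{lem.path}
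For each $\delta>0$, the members of $\ca_n$ which have a path with at least $\delta n$ vertices and no shortcut have weight at most $\gamma^ne^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm.main} we may assume that every strong component has fewer than $\delta n/3$ vertices. A topological order of the components then gives a split with at least $\delta n/3$ vertices of the path on each side. Only one arc goes from the path vertices on the first side to those on the second. The proportion of choices of cross arcs for which two such sets exist is $e^{-\Omega(n^2)}$, so Lemma~\ref{lem.count} applies.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.exact}}
Recall that $\gamma_k\ge2^k\gamma$. By Lemmas~\ref{lem.ordinary} and~\ref{lem.entropy}, outside a negligible set, $G$ has a construction in which more than half of the intervals are 1-rich. Hence there is a $k$-set $Z\subseteq S$, and a proportion at least $2^{-w_k-1}$ of the intervals, such that every vertex of $Z$ is full on each of these intervals.

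Suppose that $Z$ is not a blocker, and let $F$ be an obstruction in $G-Z$ with as few vertices as possible. By Lemma~\ref{lem.hub}, $F$ has more than $\ell/6$ vertices in each of these intervals, since otherwise $G$ would have $k+1$ disjoint obstructions. So $F$ has $\Omega(n)$ vertices. As $\cb$ is finite, $F$ is the union of boundedly many paths which represent arcs, and by minimality none of these paths has a shortcut. Deleting $S$ leaves boundedly many subpaths. Thus $J$ has a path with at least $\delta n$ vertices and no shortcut, where $\delta>0$ depends only on $\cb$ and $k$. By Lemmas~\ref{lem.path} and~\ref{lem.entropy}, the digraphs $G$ which arise in this way have weight at most $(2^k\gamma)^ne^{-\Omega(n)}$. They are negligible, and the first equality in the theorem follows.

We count $\apex^k\ca$ by the method of~\cite{km1}. Choose a $k$-set $S$, any $J\in\ca$ on the other vertices, and any arcs incident with $S$. Every member of $(\apex^k\ca)_n$ is obtained. By Theorem~\ref{thm.main}, the number of choices is
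\[ \binom nk4^{\binom k2+k(n-k)}|\ca_{n-k}|=\frac{2^{kn-\binom{k+1}2}}{k!}\,a_{n-k}N_n\sim\frac{2^{kn}}{k!\,2^{\binom{k+1}2}\gamma^k}\,|\ca_n|. \]
By Lemma~\ref{lem.graded} and~(\ref{eqn.hoef}), for all but a proportion $e^{-\Omega(n)}$ of these choices, $J$ is $n^{9/10}$-graded and each $z\in S$ is full on some interval. Lemma~\ref{lem.hub} with $Z=\{z\}$ then shows that every blocker of size $k$ contains $z$. So $S$ is the only such blocker, and the digraph is obtained exactly once.
\end{proofof}

\section{Concluding Remarks}\label{sec.concl}

The constants in Theorem~\ref{thm.main} are given by the series $\Phi=1-T+E$ of Lemma~\ref{lem.rob}: the number $1/\gamma$ is its least positive zero, and $c=-\gamma/\Phi'(1/\gamma)$. We have not evaluated them for particular classes. The digraphs with no even cycle would be a natural first case.

Lemma~\ref{lem.entropy} and~(\ref{eqn.lower}) give $2^{j-1}\le\gamma_k\le2^j\gamma$, so the growth constant of $\ex(k+1)\cb$ has order $2^{\tau(\cb)k}$. When $\tau(\cb)\ge2$ we have not found an asymptotic formula for this class. More generally, let $\ca$ be defined by finitely many excluded subdivisions, each containing a cycle. Is $|\ca_n|\sim c\,n^b\gamma^nN_n$ for some integer $b\ge0$? Theorems~\ref{thm.main} and~\ref{thm.exact} give this with $b=0$ for the classes which they cover.

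Classes which exclude an acyclic digraph fall outside our results. Their large members are not graded, and a different approach will be needed.

\end{document}
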